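\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\title[The M\"obius Function of Generalized Factor Order]{A Short Proof of the Formula for the M\"obius Function of Generalized Factor Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Willenbring used discrete Morse theory to obtain a recursive formula for the M\"obius function of generalized factor order over a rooted forest. We give a short proof that starts from the definition of the M\"obius function and uses no other results. We form an alternating sum over the sets of positions at which a word can be reduced, and cancel its terms in pairs twice. The surviving terms are those of Willenbring's formula. Neither the positive integers nor Bj\"orner's ordinary factor order needs a separate proof.
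\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Bj\"orner~\cite{aB93} found a recursion for the M\"obius function of words ordered by consecutive containment. In generalized factor order~\cite{KLRS09}, the letters themselves are partially ordered, and Willenbring~\cite{rW11} extended the recursion to every alphabet that is a rooted forest. His proof, the only one we know of, is a long application of discrete Morse theory. Our purpose is to obtain the same formula by an elementary cancellation.

A \emph{rooted forest} is a poset $F$ in which the elements below any given element form a finite chain. We call its elements \emph{letters} and its minimal elements \emph{roots}. Adjoin a least element $0$. Each letter $a$ then covers exactly one element $a^-$, and
\begin{equation}
\label{parent}
b<a \quad\Longleftrightarrow\quad b\le a^-.
\end{equation}

Let $F^*$ be the set of finite words $v=v(1)\ldots v(|v|)$ over $F$, and put $v(i)=0$ for $i>|v|$. An \emph{embedding} of $q$ in $v$ is an integer $s$ with $0\le s\le |v|-|q|$ such that $q(i)\le v(s+i)$ for all $i\ge1$. In \emph{generalized factor order}, $q\le v$ means that an embedding exists. If $0$ is an embedding, $q$ is a \emph{prefix} of $v$. A prefix is \emph{repeated} if it has a second embedding, and \emph{single} otherwise. For example, over the positive integers, $21$ is a repeated prefix of $2212$ and a single prefix of $2112$.

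We write $[X]$ for $1$ or $0$ according as the statement $X$ is true or false. The M\"obius function of $F^*$ has $\mu(u,q)=0$ unless $u\le q$, and is determined by
\begin{equation}
\label{mudef}
\sum_{q\le v}\mu(u,q)=[u=v].
\end{equation}

The formula involves several notions from~\cite{rW11}, which we now recall. A word is \emph{rooted} if all its letters are roots, and \emph{flat} if they are all the same root. A position $j$ of $v$ is \emph{reducible} if $j=1$, or $v(j)$ is not a root, or $j=|v|$ and $v$ is not flat. Let $R(v)$ be the set of reducible positions. For $S\subseteq R(v)$, form $v_S$ by replacing $v(j)$ with $v(j)^-$ for each $j\in S$ and erasing any zeros, which can arise only at the two ends. We abbreviate $v_{\{j\}}$ to $v_j$, and set
\begin{equation}
\label{ddef}
d(u,w)=\sum_{S\subseteq R(w)}(-1)^{|S|}\,[u=w_S].
\end{equation}

The \emph{principal index}, or simply \emph{index}, of a prefix $q$ in $v$ is the least $j\in R(v)$ with $q(j)<v(j)$. It exists whenever $v$ is not flat and $q\ne v$. Suppose $v$ is not flat and $q$ is a repeated prefix of $v$ with index $j$. We will call $q$ \emph{fragile} in $v$ if it is a single prefix of $v_j$. A \emph{principal factor} of $v$ is a fragile prefix that is not a prefix of any longer repeated prefix of $v$. Flat words have no fragile prefixes and no principal factors.

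If $p$ ends in at least $k$ roots, let $p\setminus k$ be $p$ with its last $k$ letters deleted; otherwise $p\setminus k$ is undefined. Let $p$ be a principal factor of $v$ with index $j$. Its \emph{primary prefix} $x(p)$, which depends on $v$, is the longest word $p\setminus k$ that is repeated in $v_j$, and is undefined if there is no such word. Put
$$\nu(u,p)=\sum_{k\ge0}\mu(u,p\setminus k),$$
where $\mu$ and $\nu$ are zero on undefined arguments. For example, the fragile prefixes of $2212$ are $21$ and $211$, both with index $2$. The second is a principal factor, and $x(211)=2$.

Finally, if $w$ is not rooted, its \emph{bases} are the words $w_S$ with $S\subseteq R(w)$ and $1\notin S$. The only base of a rooted word is $w_\emptyset=w$. Every base is a prefix of $w$, and it determines $S$. A principal factor of the base $w_S$ whose index is less than $\min S$ is a \emph{principal factor of $w$ of degree $|S|$ with base $w_S$}. Here $\min\emptyset=\infty$.

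\begin{Thm}[{\cite[Theorem 4.15]{rW11}}]
\label{main}
Let $F$ be a rooted forest. For all $u\le w$ in $F^*$,
$$\mu(u,w)=d(u,w)+\sum(-1)^{|S|}\bigl(\nu(u,p)-\nu(u,x(p))\bigr),$$
summed over the pairs $(w_S,p)$ in which $p$ is a principal factor of $w$ with base $w_S$.
\end{Thm}

In~\cite{rW11} the term $d(u,w)$ is described as a signed count of certain maximal chains. These chains simply list the sets $S$ of~\eqref{ddef} in decreasing order, as we check in Appendix~\ref{conv}.

Willenbring's proof rests on the lexicographic Morse matchings of Babson and Hersh~\cite{BH05}. He classifies the minimally skipped intervals of maximal chains, determines how they overlap, and then describes and counts the critical chains. Rooted words are handled separately, through Bj\"orner's theorem. None of these steps is needed here.

The general devices we use have been used before. Equation~\eqref{invert} below is a form of M\"obius inversion that Jel\'inek, Kantor, Kyn\v{c}l and Tancer~\cite[Section 2]{JKKT20} applied to permutations. Smith~\cite{jS17,jS19} had obtained recursions of the same shape from poset fibrations. Canceling terms by toggling one position is familiar from work on subword and composition order~\cite{aB90,SV06}, and also appears in~\cite{JKKT20}. What we add is the observation that, for the sets $S\subseteq R(w)$, two toggles leave exactly the sum in Theorem~\ref{main}.

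Section~\ref{frag} contains two lemmas about prefixes. Section~\ref{forest} carries out the cancellation and proves the theorem. Section~\ref{open} collects like terms in the formula and mentions some questions that remain.

\section{Fragile Prefixes and Principal Factors}
\label{frag}

We begin with two facts about the index.

\begin{Lem}
\label{index}
\leavevmode
\begin{enumerate}
\item The index of a fragile prefix is greater than $1$.
\item Let $q$ be a repeated prefix of a base $v=w_S$ of $w$, and let $j<\min S$. Then $q$ has index $j$ in $v$ if and only if it has index $j$ in $w$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $q$ be a repeated prefix of index $1$ in a word $v$ that is not flat. If $v(1)$ is not a root, every embedding of $q$ in $v$ is an embedding in $v_1$. If $v(1)$ is a root, then $q$ is empty and $v_1$ is not. Either way $q$ is repeated in $v_1$, so it is not fragile.

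(2) We may assume $S\ne\emptyset$, so $w$ is not rooted. To the left of $\min S$, the words $v$ and $w$ have the same letters. They also have the same reducible positions there, except possibly for $|v|$. This proves the claim unless $|v|<\min S$, that is, $v=w\setminus1$. In that case let $v(k)$ be the last letter of $v$ that is not a root. An embedding $s>0$ gives $q(k)\le v(k+s)$, so $q(k)$ is a root or $0$, and hence $q(k)<v(k)$. Thus both indices are at most $k$, and up to $k$ the reducible positions of $v$ and $w$ agree.
\end{proof}

The next lemma shows that principal factors, primary prefixes and the function $\nu$ together amount to a list of the fragile prefixes.

\begin{Lem}
\label{group}
Let $v$ be a word that is not flat, and let $j>1$. Then
$$\sum_q\mu(u,q)=\sum_p\bigl(\nu(u,p)-\nu(u,x(p))\bigr),$$
where $q$ runs over the fragile prefixes of $v$ with index $j$, and $p$ over the principal factors of $v$ with index $j$.
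\end{Lem}

\begin{proof}
A prefix $q$ shorter than $v$ can be extended to a longer prefix by exactly one root, namely the root below $v(|q|+1)$. So the prefixes with $0<|q|<|v|$, which include all the fragile ones, fall into disjoint maximal sequences $q^1,\ldots,q^r$ with $q^i=q^{i+1}\setminus1$.

The index is constant along a sequence. Indeed, consecutive terms differ only at one position $k$, with $1<k<|v|$, where one has $0$ and the other a root. If $k$ is reducible, then $v(k)$ is not a root and so exceeds both.

Fix a sequence of index $j$. Its terms are prefixes of $v_j$ by~\eqref{parent}. An embedding of $q^{i+1}$ is also one of $q^i$, and an embedding in $v_j$ is also one in $v$. Hence there are $0\le a\le b\le r$ such that $q^i$ is repeated in $v_j$ exactly when $i\le a$, and repeated in $v$ exactly when $i\le b$. The fragile terms are $q^{a+1},\ldots,q^b$, so the sequence contributes to neither side if $a=b$.

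Suppose $a<b$. A term is a prefix of a longer repeated prefix of $v$ if and only if its extension by a root is repeated in $v$. Thus $p=q^b$ is the only principal factor in the sequence. The words $p\setminus k$ are $q^b,\ldots,q^1$ and possibly the empty word, which is repeated in $v_j$. Those repeated in $v_j$ are precisely the words $x(p)\setminus k$. Therefore
\[\nu(u,p)-\nu(u,x(p))=\mu(u,q^{a+1})+\cdots+\mu(u,q^b).\qedhere\]
\end{proof}

\section{The M\"obius Function over a Rooted Forest}
\label{forest}

Fix $w\in F^*$. For $q\le w$, define
$$c(q)=\sum_{S\subseteq R(w)}(-1)^{|S|}\,[q\le w_S].$$
We have $c(w)=1$, since $w_S<w$ whenever $S\ne\emptyset$. To find the other values we toggle position $1$, and then the index of $q$.

\begin{Prop}
\label{cancel}
If $q<w$, then $-c(q)=\sum(-1)^{|S|}$, summed over the bases $w_S$ in which $q$ is fragile with index less than $\min S$.
\end{Prop}

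\begin{proof}
If $w$ is flat, then $R(w)=\{1\}$ and $q\le w_1$, and both sides are zero. Assume $w$ is not flat.

First pair each set $S$ not containing $1$ with $S\cup\{1\}$. By~\eqref{parent}, we have $q\le w_{S\cup\{1\}}$ if and only if $q$ has an embedding $s$ in $w_S$ with $s>0$ or with $q(1)<w(1)$. So the two terms cancel unless $q$ is a single prefix of $w_S$ and $q(1)=w(1)$. If $q$ is not a prefix of $w$ with $q(1)=w(1)$, it follows that $c(q)=0$, and the sum in the statement is empty by Lemma~\ref{index}(1). Otherwise $q$ has an index $j>1$ in $w$, and
$$c(q)=\sum_{S\subseteq R(w),\ 1\notin S}(-1)^{|S|}\,[q\text{ is a single prefix of }w_S].$$

Since $q(k)=w(k)$ for every $k\in R(w)$ with $k<j$, only sets with $\min S\ge j$ contribute. Now pair each $S$ having $\min S>j$ with $S\cup\{j\}$. Because $q(j)\le w(j)^-$, the word $q$ is a prefix of both $w_S$ and $w_{S\cup\{j\}}$ or of neither. If it is single in the first, then it is single in the second. So the pair contributes $-(-1)^{|S|}$ when
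\begin{equation}
\label{survive}
j<\min S,\quad q\text{ is a repeated prefix of }w_S,\quad q\text{ is a single prefix of }w_{S\cup\{j\}},
\end{equation}
and contributes $0$ otherwise.

Each word $w_S$ in~\eqref{survive} is a base, because for rooted $w$ we have $j=|w|$ and hence $S=\emptyset$. By Lemma~\ref{index}(2), the same bases satisfy~\eqref{survive} if $j$ is read as the index of $q$ in $w_S$. A word with a reducible position $j>1$ is not flat, so~\eqref{survive} then says exactly that $q$ is fragile in $w_S$ with index less than $\min S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{mudef} and~\eqref{ddef},
$$\sum_{q\le w}c(q)\mu(u,q)=\sum_{S\subseteq R(w)}(-1)^{|S|}\sum_{q\le w_S}\mu(u,q)=d(u,w).$$
Since $c(w)=1$, this gives
\begin{equation}
\label{invert}
\mu(u,w)=d(u,w)-\sum_{q<w}c(q)\mu(u,q).
\end{equation}
Proposition~\ref{cancel} and Lemma~\ref{index}(1) turn~\eqref{invert} into
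$$\mu(u,w)=d(u,w)+\sum_{\text{bases }w_S}(-1)^{|S|}\sum_{1<j<\min S}\ \sum_{\substack{q\text{ fragile in }w_S\\ \text{with index }j}}\mu(u,q).$$
Applying Lemma~\ref{group} to the innermost sum yields the theorem.
\end{proof}

Here are two illustrations. Take $w=2212$ over the positive integers, so that $R(w)=\{1,2,4\}$. Only the bases $w_\emptyset=2212$ and $w_{4}=2211$ can contribute. The fragile prefixes of the first are $21$ and $211$, and those of the second are $2$, $21$ and $211$, all with index $2$. Hence
\begin{align*}
\mu(u,2212)&=d(u,2212)+\bigl(\nu(u,211)-\nu(u,2)\bigr)-\nu(u,211)\\
&=d(u,2212)-\mu(u,2),
\end{align*}
and in particular $\mu(2,2212)=-1$.

Next let $F$ be an antichain, and let $w$ be a word of length $n$ that is not flat. Then $R(w)=\{1,n\}$, and a fragile prefix is a shorter word that occurs at both ends of $w$ and nowhere else. It must be the longest shorter word $o(w)$ occurring at both ends, and $o(w)$ qualifies exactly when it does not occur in $i(w)=w(2)\ldots w(n-1)$. Thus
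$$\mu(u,w)=[u=w]-[u=w_1]-[u=w_n]+[u=i(w)]+[o(w)\not\le i(w)]\,\mu(u,o(w)),$$
which is Bj\"orner's recursion~\cite{aB93}.

\section{Further Remarks and Open Problems}
\label{open}

\subsection{Collecting Like Terms}

Willenbring noticed that many terms of his formula cancel and asked whether it could be simplified~\cite[Section 5.1]{rW11}. Equation~\eqref{invert} is the formula with like terms collected, and its coefficients can be read off without reference to bases. Say that an embedding $s$ of $q$ in $w$ \emph{fills} position $k$ of $w$ if $k>s$ and $q(k-s)=w(k)$. The following is the analogue for $F^*$ of Smith's formula for permutations~\cite[Theorem 19]{jS17}.

\begin{Prop}
The coefficient $-c(q)$ in~\eqref{invert} equals $\sum(-1)^{|A|}$, summed over the nonempty sets $A$ of embeddings of $q$ in $w$ that together fill every reducible position.
\end{Prop}

\begin{proof}
By~\eqref{parent}, $q\le w_S$ if and only if some embedding of $q$ in $w$ fills no position of $S$. Inclusion-exclusion gives
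$$-[q\le w_S]=\sum_{A\ne\emptyset}(-1)^{|A|}\,[\text{no member of $A$ fills a position of $S$}].$$
Multiply by $(-1)^{|S|}$ and sum over $S\subseteq R(w)$. For fixed $A$, the set $S$ runs over all subsets of the reducible positions left unfilled, so its signs cancel unless there are no such positions.
\end{proof}

For instance, no embedding of $21$ or $211$ fills the last position of $2212$, which accounts for the cancellation seen above. The word $2111222$, singled out as exceptional in~\cite[Section 5.1]{rW11}, has the embeddings $0$, $5$ and $9$ in $2111222112221222$. All three are needed to fill the reducible positions, so its coefficient is $-1$.

\subsection{Other Alphabets and Topology}

Both toggles depend on~\eqref{parent}, and it would be interesting to know what replaces principal factors when a letter may cover several others. Also, our argument computes only the M\"obius function, whereas the matching in~\cite{rW11} describes critical cells as well. Can the covering of the words below $w$ by the order ideals of the words $w_j$ be used to find the homotopy types of the intervals?

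\appendix
\section{The Conventions in Willenbring's Statement}
\label{conv}

Nothing in this appendix is used above. It verifies that Theorem~\ref{main} is the theorem stated in~\cite{rW11}.

\subsection*{The term $d(u,w)$}
Let $\rho(v)$ be the sum of the ranks of the letters of $v$ in $F\cup\{0\}$. If $q<v$, then $q\le v_j$ for some $j\in R(v)$: take $j=1$ if $v$ is flat or $q$ is not a prefix, and take the index of $q$ otherwise. We have $\rho(v_j)=\rho(v)-1$. The words $v_j$ are distinct, since deleting the first letter and deleting the last give the same word only when all letters agree. So these are exactly the words covered by $v$, and a maximal chain from $w$ down to $u$ is a sequence of reductions. Label each reduction by its position, counted in $w$.

In the language of~\cite{rW11}, a chain \emph{consists entirely of strong descents} if its labels strictly decrease and no two consecutive steps both remove a root from the back of the word. There, $d(u,w)$ is defined as $(-1)^{\rho(w)-\rho(u)}t$, where $t=1$ if $\rho(w)-\rho(u)\le1$, and otherwise $t$ counts the critical chains of this kind. We must show that $t$ is the number of $S\subseteq R(w)$ with $w_S=u$. When $\rho(w)-\rho(u)\le 1$, this follows from the description of the covers.

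In a chain with decreasing labels, the step labeled $l$ acts on the untouched letter $w(l)$. This step is always available if $l\in R(w)$. If $l\notin R(w)$, then $l>1$ and $w(l)$ is a root, so the step is available only just after position $l+1$ has been removed, which is forbidden. Conversely, the second label $l$ of a forbidden pair has $1<l<|w|$ with $w(l)$ a root, so $l\notin R(w)$. The chains of strong descents are therefore the decreasing listings of the sets $S\subseteq R(w)$ with $w_S=u$.

All these chains are critical. Performing two adjacent reductions in the opposite order changes only the word between them, and gives a lexicographically earlier chain. Thus each interior word is by itself a minimally skipped interval. These intervals are disjoint and cover the interior of the chain, which is the criterion of~\cite{BH05}.

\subsection*{Principal factors}
The definition in~\cite{rW11} asks that no longer repeated prefix $y$ of $v$ contain $p$. We have read ``contain'' as ``have as a prefix.'' Reading it as $p\le y$ gives the same notion. To see this, suppose the fragile prefix $p$ has an embedding $s>0$ in $y$, and $y$ has an embedding $s'>0$ in $v$. The embeddings $s$ and $s+s'$ of $p$ in $v$ are both destroyed by reducing one position, so they overlap and $s'<|p|$. Let $r(i)$ be the root below $v(i)$. Then $r(i)=r(i+s')$ for $i\le|y|$, and $r(i)=r(i+s)$ for $i\le|p|$. With $k=|p|+1$ we get
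$$r(k)=r(k-s')=r(k-s'+s)=r(k+s).$$
So $p$ followed by $r(k)$ is a repeated prefix of $v$, and $p$ fails our definition too.

\subsection*{Bases}
Bases with a lowered first letter are allowed in~\cite{rW11}, but they contribute nothing, since no index is less than $1$. The convention that a rooted word has no base of positive degree is the one used in the proof of~\cite[Proposition 4.14]{rW11}. It is necessary: for distinct roots $a$ and $b$, admitting $aba$ as a base of $abab$ would give $-2$ in place of $\mu(a,abab)=-1$.

\subsection*{The empty word}
We give the empty word $|v|+1$ embeddings in $v$, and we regard the removal of the only letter of a word as a removal from the front. These choices matter only when $u$ is empty, a case set aside in~\cite[Theorem 4.6]{rW11}. With them, Theorem~\ref{main} holds in that case as well.

\end{document}
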